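\documentclass[10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PO}{\mathcal{P}_\Omega}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Yin}{Y^{\mathrm{in}}}
\newcommand{\Yout}{Y^{\mathrm{out}}}
\DeclareMathOperator{\tr}{tr}

\title{A quadratic threshold for robustness to unknown error\\ in nuclear norm regularization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nuclear norm minimization recovers an incoherent $n\times n$ matrix of rank $r$ from about $r$ random entries per row, up to logarithmic factors. When these entries carry an arbitrary error, the classical recovery estimate exceeds the oracle error by a factor $\sqrt n$. We determine how much of this factor is real. Suppose that $r^\gamma$ entries per row are observed, where $r$ grows faster than any power of $\log n$ and slower than any power of $n$. For every matrix with flat singular vectors, the worst-case amplification of the error is
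\[
n^{\max\{1/\gamma-1/2,\;0\}+o(1)}.
\]
The exponent is the same whether the error level is known exactly, underestimated, or ignored. In particular, near the sample size needed for exact recovery, the true minimizers attain the bound of Cand\`es and Plan up to a factor $n^{o(1)}$, and the polynomial loss disappears only at about $r^2$ entries per row. The results apply to explicit sign matrices and to matrices with random singular vectors.
\end{abstract}

\section{Introduction}

This paper studies how quadratically-constrained basis pursuit responds to arbitrary error when the measurements are entries of a low-rank matrix. In this setting the program reads
\begin{equation}\label{eq:QCBP}
\min_{X\in\RR^{n\times n}}\|X\|_*\quad\text{s.t. }\|\PO X-B\|_F\le\eta,
\qquad\text{where } B=\PO M+E.
\end{equation}
Here $M$ is the target matrix, $\PO$ keeps the entries in a set $\Omega$ and sets the others to zero, $E$ is an unknown error supported on $\Omega$, and $\eta\ge0$ is a threshold chosen by the user.

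For sparse vectors, Brugiapaglia and Adcock \cite{BA} showed that the restricted isometry property and a bound on a certain quotient make this decoder robust, even when $\eta$ is smaller than the error. Their motivation was that model, truncation and numerical errors are seldom random and seldom of known size. For the bounded orthonormal systems they treat, robustness costs only logarithmic factors. It is natural to ask whether structured measurements always behave this way, that is, whether exact recovery brings robustness with it.

Matrix completion is the basic test case, since it has no restricted isometry property. Suppose that each entry is observed with probability $p$. An oracle that knows the tangent space at $M$ achieves an error of order $\|E\|_F/\sqrt p$. Cand\`es and Plan \cite{CP} proved that \eqref{eq:QCBP} has an error of order at most $\sqrt n\cdot\eta/\sqrt p$ when $\|E\|_F\le\eta$, and asked whether estimates as good as those under restricted isometry are possible. Krahmer and St\"oger \cite{KS} showed that the usual descent cone analysis cannot remove the factor $\sqrt n$. Their result concerns feasible points, so it does not determine the error of the minimizers.

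We show that exact recovery and robustness have different thresholds, and we compute the loss between them.

\subsection{Problem setting}

\paragraph{Notation.} We write $\|\cdot\|$, $\|\cdot\|_F$, $\|\cdot\|_*$ and $\|\cdot\|_\infty$ for the operator, Frobenius, nuclear and maximum-entry norms. The letter $C$ denotes universal constants, and $C_q$ denotes constants depending only on $q$. Both may change from line to line.

Let $M=U\Sigma V^\top$ be a compact singular value decomposition of rank $r$. Let $T=\{A_1V^\top+UA_2^\top:A_1,A_2\in\RR^{n\times r}\}$ be the tangent space, with orthogonal projection $\cP_T$.

Each entry belongs to $\Omega$ independently with probability $p$, and $d:=np$ is the expected number of samples per row. We regard $\Omega$ as a bipartite graph whose $2n$ vertices are the rows and the columns. For a vertex $x$, the vector $u_x\in\RR^r$ is the corresponding row of $U$ or $V$. If $x$ and $y$ lie on opposite sides, $Z_{xy}=Z_{yx}$ denotes the entry of a matrix $Z$ that they index.

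\begin{defn}[Flat matrix]
Given $\mu\ge1$, the matrix $M$ is \emph{$\mu$-flat} if
\[
\frac{r}{\mu n}\le\|u_x\|_2^2\le\frac{\mu r}{n}\quad\text{for all }x,
\qquad \|UV^\top\|_\infty\le\frac{\mu\sqrt r}{n}.
\]
We set $\nu:=\mu r$ and $\ell:=\nu/n$.
\end{defn}
The two upper bounds are the incoherence conditions of Cand\`es and Recht \cite{CR}. The nonzero singular values are arbitrary.

\begin{defn}[Amplification factor]
Let $\Delta_\eta(B)$ be the set of minimizers of \eqref{eq:QCBP}. The \emph{amplification factor} $\Gamma=\Gamma(M,\Omega)$ is the smallest constant such that
\[
\|X-M\|_F\le\Gamma\,\frac{\|E\|_F+\eta}{\sqrt p}
\]
for every $E$ supported on $\Omega$, every $\eta\ge0$ and every $X\in\Delta_\eta(\PO M+E)$.
\end{defn}
Since $\|E\|_F+\eta\le2\eta+\max\{\|E\|_F-\eta,0\}$, a bound on $\Gamma$ is a recovery estimate under unknown error in the sense of \cite{BA}.

Throughout the paper, $n\ge2$, $M$ is a fixed $\mu$-flat matrix, and
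\begin{equation}\label{eq:standing}
d\ge C_0\,\mu^8r\log^2n
\end{equation}
for a sufficiently large universal constant $C_0$.

\subsection{Main contributions}

\subsubsection{The amplification exponent}

\begin{thm}\label{thm:main}
Let $n\to\infty$, with $r=n^{o(1)}$ and $\mu\log n=r^{o(1)}$. Assume \eqref{eq:standing} and $d=r^{\gamma+o(1)}$ for a fixed $\gamma\ge1$. Then, with probability tending to one,
\[
\Gamma=n^{\max\{1/\gamma-1/2,\;0\}+o(1)}.
\]
\end{thm}

The main interest lies in the range $1\le\gamma<2$. There the decoder is exact on clean data, but it amplifies some errors by a power of the dimension. Theorem~\ref{thm:main} follows from two nonasymptotic results.

\subsubsection{Instability of the minimizers}

\begin{thm}\label{thm:lower}
Assume \eqref{eq:standing} and $r\ge C_0\mu^6$. Define
\[
t:=\Big\lfloor\frac{\log(n/d^2)}{\log(2d)}\Big\rfloor,\qquad
\Lambda:=\frac{1}{d^2\sqrt n}\Big(\frac{r}{64\mu^6}\Big)^{t},
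\]
and suppose that $\Lambda\ge1$. With probability at least $1-C/d$, the following holds. For every $\rho\in[0,1]$ there are $E\ne0$ supported on $\Omega$ and $s_0>0$ such that, for all $0<s\le s_0$ and $\eta=\rho\|sE\|_F$, \emph{every} $X\in\Delta_\eta(\PO M+sE)$ satisfies
\[
\|X-M\|_F\ge\Lambda\,\frac{\|sE\|_F+\eta}{\sqrt p}.
\]
\end{thm}

The case $\rho=0$ is equality-constrained minimization. The case $\rho=1$ is the estimator of \cite{CP} with the exact error level.

The mechanism is a cascade in the graph $\Omega$. A large perturbation of one row can be cancelled on the observed entries by perturbing its neighbors, whose perturbations can be cancelled in the same way. In each generation the number of vertices grows by a factor $d$, while the size of the perturbations shrinks by a factor $r$. The energy visible in the samples is therefore multiplied by $d/r^2$, and about $\log n/\log d$ generations are available. The main task is to show that the decoder actually selects this cascade.

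\subsubsection{Robustness to unknown error}

\begin{thm}\label{thm:upper}
Assume \eqref{eq:standing}. With probability at least $1-n^{-3}$, we have $1/\sqrt2\le\Gamma\le C\sqrt n$, and
\[
\Gamma\le5\,d\,n^{1/q-1/2}
\]
for every $q\in(1,2)$ such that $d\ge(C_q\,\mu r\log n)^q$.
\end{thm}

The bound $C\sqrt n$ is essentially that of \cite{CP}. To improve it, we use the optimality conditions of \eqref{eq:QCBP} row by row, and measure the error profile in a weak $\ell^q$ norm.

\subsection{Related literature}

\subsubsection{Noise-blind recovery}
The quotient property was introduced in compressed sensing by Wojtaszczyk \cite{W} and extended to quadratic constraints in \cite{BA}. It was later established for matrices with heavy-tailed entries \cite{KKR} and studied for low-rank recovery from rank-one measurements \cite{KKM}. These arguments rely on a robust null space property. We do not use one.

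\subsubsection{Matrix completion with arbitrary error}
The theory of exact recovery began with \cite{CR}. Recent preprints prove that $d\ge C\mu r\log n$ suffices \cite{Har,Yan}.

The closest earlier works are \cite{CP,KS}. Krahmer and St\"oger construct feasible matrices that are far from $M$ and whose nuclear norm does not exceed $\|M\|_*$. Such matrices need not be minimizers, as they point out for their companion construction in blind deconvolution. Concentrating the error on one row is an idea already present in their work. To our knowledge, the cascade, its certificate, and the exponent $1/\gamma-1/2$ are new.

\subsubsection{Other error models and decoders}
For independent subgaussian noise, tuned convex programs are nearly optimal when the rank and the condition number are bounded \cite{CCFMY}. Kelner et al.\ \cite{KLLST} give a different algorithm, whose error is at most $r^{1.5+o(1)}$ times the norm of a noise matrix fixed before sampling. There is no conflict with Theorem~\ref{thm:lower}, in which the error depends on $\Omega$.

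\section{Random sampling and dual certificates}

We collect the probabilistic tools. The first is a form of the golfing scheme of Gross \cite{G}, as developed in \cite{R,CLMW}. Its proof is in Appendix~\ref{app}.

\begin{lem}[Golfing]\label{lem:golf}
Let $\mathcal J$ be a set of at most $n^2$ indices. Let $L\subseteq\RR^{\mathcal J}$ be a subspace with $\|\cP_Le_\alpha\|_2^2\le\lambda$ for all $\alpha\in\mathcal J$, where $\lambda\ge1/n$, and fix $Q\in L$. Let $\Omega'\subseteq\mathcal J$ contain each index independently with probability $p\ge C\lambda\log^2n$. With probability at least $1-n^{-5}$, the following hold.
\begin{enumerate}
\item[(i)] $\frac p2\|Z\|_2^2\le\|\cP_{\Omega'}Z\|_2^2\le2p\|Z\|_2^2$ for all $Z\in L$.
\item[(ii)] There is $Y$ supported on $\Omega'$ with $\cP_LY=Q$ and $\|Y\|_\infty\le Cp^{-1}\log n\,\|Q\|_\infty$.
\item[(iii)] If $\mathcal J$ indexes a submatrix of an $n\times n$ matrix and $L$ is a tangent space, this $Y$ also satisfies $\|Y-Q\|\le C\sqrt{n/p}\,\log n\,\|Q\|_\infty$.
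\end{enumerate}
\end{lem}

For sets of vertices $I$ and $J$, let $e(I,J)$ be the number of pairs in $I\times J$ that are edges of $\Omega$.

\begin{prop}\label{prop:P}
With probability at least $1-n^{-3}$, the following hold.
\begin{enumerate}
\item[(P1)] $\frac p2\|Z\|_F^2\le\|\PO Z\|_F^2\le2p\|Z\|_F^2$ for all $Z\in T$.
\item[(P2)] There is $Y_0$ supported on $\Omega$ with $\cP_TY_0=UV^\top$ and $\|\cP_{T^\perp}Y_0\|\le1/2$.
\item[(P3)] All degrees are at most $2d$, and $e(I,J)\le2p|I||J|+4(|I|+|J|)\log n$ for all $I,J$.
\end{enumerate}
\end{prop}
\begin{proof}
For (P1) and (P2), apply Lemma~\ref{lem:golf} with $L=T$, $\lambda=2\ell$ and $Q=UV^\top$. The degree bound is Chernoff's inequality.

For a nonempty set of rows $I$ and a nonempty set of columns $J$, we have $\mathbb E\exp(e(I,J))\le\exp(2p|I||J|)$. The edge bound thus fails with probability at most $n^{-4(|I|+|J|)}$, and there are at most $n^{|I|+|J|}$ pairs of sets of given sizes. A union bound concludes. General sets are handled by splitting them into rows and columns.
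\end{proof}

\section{Instability below the quadratic threshold}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}. We grow a tree in $\Omega$ (Section~\ref{sec:tree}) and define the cascade on it (Section~\ref{sec:cascade}). We then use the unexplored part of $\Omega$ to build a certificate with one additional singular pair (Section~\ref{sec:cert}), and finally choose the error (Section~\ref{sec:error}).

Set
\[
\theta:=\frac{8\mu^3}{\sqrt r},\qquad \varepsilon:=d\sqrt n\,\theta^{2t}=\frac1{d\Lambda}\le1 .
\]
Taking $C_0$ large makes both $\theta$ and $\theta\nu\log n/\sqrt d$ smaller than any prescribed constant. We also have $t\ge1$ and
\begin{equation}\label{eq:params}
\|UV^\top\|_\infty\le\theta\ell/8,\qquad d\theta^2\ge1,\qquad(2d)^t\le n/d^2,\qquad4\nu/d^2\le\theta^2 .
\end{equation}

\subsection{Weights on a tree}\label{sec:tree}

Fix a row $o$ and explore $\Omega$ from $o$ by breadth-first search up to depth $t$. When a vertex $y$ of depth less than $t$ is processed, we reveal only the pairs $(y,z)$ with $z$ not yet discovered. The neighbors found in this way are the children of $y$.

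Vertices of depth less than $t$ are called \emph{inner}. All other vertices, including the leaves at depth $t$, are called \emph{outer}. Given the exploration, the unrevealed pairs still belong to $\Omega$ independently with probability $p$. In particular, this applies to all pairs of outer vertices.

\begin{lem}\label{lem:tree}
With probability at least $1-n^{-3}$, every inner vertex has at most $2d$ children, and there is a matrix $\Yin$, supported on the tree edges and determined by the exploration, such that
\begin{equation}\label{eq:Yin}
\|\Yin\|_\infty\le\theta,\qquad\|\Yin\|\le\tfrac1{10},\qquad\sum_z\Yin_{yz}u_z=u_y\quad\text{for every inner }y.
\end{equation}
\end{lem}
\begin{proof}
We define the weights during the exploration. Suppose that all earlier steps have succeeded and that $y$ is processed next. Let $x$ be its parent and put $h=u_y-\Yin_{xy}u_x$, or $h=u_o$ if $y=o$. Then $\|h\|_2\le2\sqrt\ell$.

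Let $A$ be the set of undiscovered vertices on the side opposite to $y$, and let $G=\sum_{z\in A}u_zu_z^\top$. At most $2(2d)^t\le2n/d^2$ vertices have been discovered, so $\|I-G\|\le2\nu/d^2\le\theta^2$.

Apply Lemma~\ref{lem:golf} with $\mathcal J=A$, $\lambda=2\ell$,
\[
L=\{(\ip g{u_z})_{z\in A}:g\in\RR^r\},\qquad Q_z=\ip{G^{-1}h}{u_z}.
\]
We have $|Q_z|\le\theta\ell/8+\theta\ell+4\theta^2\ell\le2\theta\ell$. The lemma gives weights $\Yin_{yz}$ on the children of $y$ with $\sum_z\Yin_{yz}u_z=h$ and
\[
|\Yin_{yz}|\le C\theta\nu\log n/d\le\theta .
\]
There are at most $2d$ children, except with probability $e^{-d/3}$. A union bound over the at most $n$ steps gives the stated probability.

Finally, split the tree edges according to whether the parent is a row or a column. The first part has rows with disjoint supports, and the second has columns with disjoint supports. Hence $\|\Yin\|\le2\sqrt{2d}\cdot C\theta\nu\log n/d\le1/10$.
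\end{proof}

We condition on a successful exploration from now on.

\subsection{The cascade}\label{sec:cascade}

Put $g_o=u_o/\|u_o\|_2^2$. For an inner vertex $y$ with parent $x$, put
\[
g_y=\frac{u_y-\ip{u_x}{u_y}\,u_x/\|u_x\|_2^2}{\|u_y\|_2^2-\ip{u_x}{u_y}^2/\|u_x\|_2^2},
\qquad\text{so that }\ip{g_y}{u_y}=1\text{ and }\ip{g_y}{u_x}=0 .
\]
By flatness, the denominator is at least $r/(2\mu n)$. For any $z$ on the side opposite to $y$, the inner product of the numerator with $u_z$ is at most $(1+\mu)\mu\sqrt r/n$ in absolute value. Therefore
\begin{equation}\label{eq:g}
|\ip{g_y}{u_z}|\le\theta/2 ,
\end{equation}
and the same bound holds for $y=o$.

Starting from $w_o=\phi_o=1$, define recursively
\begin{equation}\label{eq:rec}
\phi_y=w_y-\Yin_{xy}w_x,\qquad w_z=\phi_y\ip{g_y}{u_z},\qquad c_y=-w_y\phi_y\,g_y ,
\end{equation}
where $y$ is inner, $x$ is its parent (if $y\ne o$), and $z$ is any of its children. Set $c_y=0$ for outer $y$. Induction on the depth $j$ of $y$, using \eqref{eq:Yin} and \eqref{eq:g}, gives
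\begin{equation}\label{eq:decay}
|w_y|\le\theta^j,\qquad|\phi_y|\le2\theta^j,\qquad|\ip{c_y}{u_z}|\le\theta^{2j}\quad\text{for all $z$ opposite to }y.
\end{equation}

The recursion is designed to produce two identities. First, for inner $y$,
\begin{equation}\label{eq:harm}
\sum_z\Yin_{yz}w_z=\Yin_{xy}w_x+\phi_y\ip{g_y}{u_y-\Yin_{xy}u_x}=w_y ,
\end{equation}
where the terms involving $x$ are absent at the root. Second, if $z$ is a child of $y$, then $c_z\perp u_y$, so
\begin{equation}\label{eq:cancel}
\ip{c_y}{u_z}+\ip{u_y}{c_z}+w_yw_z=0 .
\end{equation}

\begin{lem}\label{lem:extend}
The function $w$ extends to all vertices so that $|w_y|\le3\theta^t$ for outer $y$, and its restrictions $a$ to the rows and $b$ to the columns satisfy
\[
U^\top a=V^\top b=0,\qquad\|a\|_2^2=\|b\|_2^2=n\theta^{2t}.
\]
\end{lem}
\begin{proof}
We treat the rows; the columns are identical. Let $a^0$ be the part already defined, extended by zero. By \eqref{eq:params} and \eqref{eq:decay},
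\begin{equation}\label{eq:a0}
\|a^0\|_2^2\le\sum_{j\le t}(2d\theta^2)^j\le2n\theta^{2t}/d^2 .
\end{equation}
Let $U_0$ be $U$ with the discovered rows set to zero, and put $a^1=-U_0(U_0^\top U_0)^{-1}U^\top a^0$. Then $U^\top(a^0+a^1)=0$, $\|a^1\|_2\le2\|a^0\|_2$, and $\|a^1\|_\infty\le2\sqrt\ell\,\|a^0\|_2\le\theta^t$.

Let $a^2$ be an extreme point of the polytope of vectors that are supported on the undiscovered rows, are orthogonal to the columns of $U$, and have entries in $[-1,1]$. All but at most $r$ of its entries on these rows equal $\pm1$, so $\|a^2\|_2^2\ge n/4$. Moreover $a^2\perp a^0+a^1$. Hence $a=a^0+a^1+\lambda a^2$ has the required norm for some $0\le\lambda\le2\theta^t$.
\end{proof}

We now define the perturbation $H$ by
\begin{equation}\label{eq:H}
H_{xy}=\ip{c_x}{u_y}+\ip{u_x}{c_y}+w_xw_y .
\end{equation}
The first two terms form an element of $T$, and $\cP_{T^\perp}H=ab^\top$.

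\begin{lem}[The cascade is large and almost invisible]\label{lem:H}
Row $o$ of $H$ has norm at least $\frac34\sqrt{n/\nu}$. With probability at least $1-C/d$, we have $\|\PO H\|_F\le\varepsilon$.
\end{lem}
\begin{proof}
In row $o$, the three terms of \eqref{eq:H} have norms $\|c_o\|_2\ge\sqrt{n/\nu}$, at most $\sqrt{2n}/d$, and $\|b\|_2\le\sqrt{n/d}$, respectively. The last two are at most $\frac18\sqrt{n/\nu}$ each.

The revealed pairs do not contribute to $\PO H$: each is either absent from $\Omega$ or a tree edge, where $H$ vanishes by \eqref{eq:cancel}.

Let $j(x)$ be the depth of $x$ if $x$ is inner, and $j(x)=t$ otherwise. Then $|H_{xy}|\le11\,\theta^{2\min\{j(x),j(y)\}}$. If $x$ is inner and $(x,y)$ is unrevealed, then $y$ was discovered before $x$ was processed. This leaves at most $2(2d)^{j(x)+1}$ choices of $y$. Since $H$ is determined by the exploration,
\[
\mathbb E\|\PO H\|_F^2\le Cp\Big(n^2\theta^{4t}+d\sum_{j<t}(2d\theta^2)^{2j}\Big)\le Cpn^2\theta^{4t}=C\varepsilon^2/d ,
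\]
where we used \eqref{eq:params}. Markov's inequality completes the proof.
\end{proof}

\subsection{A certificate with an additional singular pair}\label{sec:cert}

Let $\hat U=[\,U,\ a/\|a\|_2\,]$ and $\hat V=[\,V,\ b/\|b\|_2\,]$. Both have orthonormal columns. The vector $w$ is highly concentrated near the root, but it is flat on the outer vertices. This allows us to apply golfing there.

\begin{lem}\label{lem:cert}
With probability at least $1-2n^{-3}$, property (P1) holds, $\PO$ is injective on $T+\RR ab^\top$, and there is $Y$ supported on $\Omega$ such that
\begin{equation}\label{eq:Y}
Y\hat V=\hat U,\qquad Y^\top\hat U=\hat V,\qquad\|Y-\hat U\hat V^\top\|\le\tfrac12 .
\end{equation}
The probability is over $\Omega$, with a failed exploration excluded separately.
\end{lem}
\begin{proof}
Let $\Pi$ set the inner coordinates to zero, and put
\[
\tilde U=\Pi\hat U,\qquad\tilde V=\Pi\hat V,\qquad G_1=\tilde U^\top\tilde U,\qquad G_2=\tilde V^\top\tilde V .
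\]
By \eqref{eq:params} and \eqref{eq:a0}, $\|\hat U-\tilde U\|_F^2\le(2\nu+2)/d^2\le\theta^2$, and likewise for $\hat V$. In particular $\|I-G_i\|\le\theta^2$.

The rows of $\hat U$ and $\hat V$ at outer vertices have squared norm at most $\ell+9/n\le2\ell$. At parents of leaves, their squared norm is at most $\ell+1/(n\theta^2)\le2\ell$. We also have $\|\tilde U\tilde V^\top\|_\infty\le\theta\ell/8+9/n\le\theta\ell$.

Consider the residuals
\[
R_1=\hat U-\Yin\hat V-\tilde UG_2,\qquad R_2=\hat V-(\Yin)^\top\hat U-\tilde VG_1 .
\]
They vanish at inner vertices, by \eqref{eq:Yin} and \eqref{eq:harm}. Consequently they satisfy the compatibility relation
\begin{equation}\label{eq:compat}
\tilde U^\top R_1=I-\hat U^\top\Yin\hat V-G_1G_2=R_2^\top\tilde V .
\end{equation}
No tree edge joins two outer vertices, so
\[
R_1=\tilde U(I-G_2)-\Pi\Yin(\hat V-\tilde V).
\]
Each outer vertex meets at most one tree edge. Hence the rows of $R_1$ have norm at most $C\theta\sqrt\ell$, and $\|R_1\|\le C\theta$. The same holds for $R_2$.

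Define
\[
Q=\tilde U\tilde V^\top+R_1G_2^{-1}\tilde V^\top+\tilde UG_1^{-1}R_2^\top-\tilde UG_1^{-1}(\tilde U^\top R_1)G_2^{-1}\tilde V^\top .
\]
This matrix is supported on the outer block. It lies in the tangent space $\tilde T$ of that block determined by $\tilde U$ and $\tilde V$. The preceding bounds give $\|Q\|_\infty\le C\theta\ell$ and $\|Q-\hat U\hat V^\top\|\le C\theta$. By \eqref{eq:compat},
\[
Q\hat V=\hat U-\Yin\hat V,\qquad Q^\top\hat U=\hat V-(\Yin)^\top\hat U .
\]

The outer block is unrevealed, so Lemma~\ref{lem:golf} applies with $L=\tilde T$ and $\lambda=8\ell$. It gives $\Yout$, supported on the observed entries of that block, with
\[
\cP_{\tilde T}\Yout=Q,\qquad\|\Yout-Q\|\le C\theta\nu\log n/\sqrt d\le\tfrac1{10}.
\]
Then $Y=\Yin+\Yout$ satisfies \eqref{eq:Y}.

For injectivity, let $Z=Z_T+\lambda ab^\top$ with $Z_T\in T$ and $\PO Z=0$. The outer block of $Z$ belongs to $\tilde T$, so it vanishes by Lemma~\ref{lem:golf}(i). Since $G_1$ and $G_2$ are invertible, there are vectors $\alpha,\alpha'$ supported on the outer vertices with
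\[
U^\top\alpha=V^\top\alpha'=0,\qquad\ip\alpha a=\ip{\alpha'}b=1 .
\]
Thus $\lambda=\alpha^\top Z\alpha'=0$. Finally, (P1) holds except with probability $n^{-3}$ by Proposition~\ref{prop:P}, and it gives $Z=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}\label{sec:error}

We work on the intersection of the events in Lemmas~\ref{lem:tree}, \ref{lem:H} and \ref{lem:cert}. By the formula for the subdifferential of the nuclear norm \cite{Wat}, its directional derivative at $M$ is
\[
f(Z)=\ip{UV^\top}Z+\|\cP_{T^\perp}Z\|_* .
\]
By \eqref{eq:Y}, we have $f(Z)\ge\ip YZ$, with equality exactly when $\cP_{T^\perp}Z$ is a nonnegative multiple of $ab^\top$. Also $\|Y\|=1$, so $\|Y\|_F\le\sqrt n$.

\emph{Choice of the error.} Put $\kappa=2\sqrt n\,\varepsilon/r$ and $H^\sharp=H-\kappa UV^\top$. Lemma~\ref{lem:H} and (P1) give
\[
\ip Y{H^\sharp}\le-\sqrt n\,\varepsilon,\qquad
\|\PO H^\sharp\|_F\le4\varepsilon\sqrt{d/r},\qquad
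\|H^\sharp\|_F\ge\tfrac34\sqrt{n/\nu}-\kappa\sqrt\ell\ge\tfrac12\sqrt{n/\nu}.
\]
For $\alpha\ge0$, let $E=\PO H^\sharp+\alpha Y$ and $\eta_0=\alpha\|Y\|_F$. Then
\[
\|E\|_F^2-\eta_0^2=\|\PO H^\sharp\|_F^2+2\alpha\ip Y{H^\sharp}.
\]
The right-hand side is positive at $\alpha=0$ and vanishes at some $\alpha_1\le8\varepsilon d/(r\sqrt n)$. By continuity, we can choose $\alpha\in[0,\alpha_1]$ with $\eta_0=\rho\|E\|_F$. For this choice, $0<\|E\|_F\le12\varepsilon d/r$.

\emph{The linearized problem.} The matrix $H^\sharp$ satisfies $\|\PO H^\sharp-E\|_F=\eta_0$. Every $Z$ with $\|\PO Z-E\|_F\le\eta_0$ satisfies
\[
f(Z)\ge\ip YZ\ge\ip YE-\eta_0\|Y\|_F=\ip Y{H^\sharp}=f(H^\sharp).
\]
Equality forces $Z-H^\sharp\in T+\RR ab^\top$ and $E-\PO Z=\alpha Y$. By injectivity, it forces $Z=H^\sharp$. Thus $H^\sharp$ is the unique minimizer of $f$ under this constraint.

\emph{Passage to small errors.} Suppose that along a sequence $s\downarrow0$ there were minimizers $M+sZ_s\in\Delta_{s\eta_0}(\PO M+sE)$ with $\|Z_s\|_F<\frac14\sqrt{n/\nu}$. Pass to a subsequence with $Z_s\to Z$. Then $\|\PO Z-E\|_F\le\eta_0$.

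Optimality gives $\|M+sZ_s\|_*\le\|M+sH^\sharp\|_*$. Since the nuclear norm is Lipschitz, subtracting $\|M\|_*$, dividing by $s$ and passing to the limit yields $f(Z)\le f(H^\sharp)$. Hence $Z=H^\sharp$, which contradicts $\|H^\sharp\|_F\ge\frac12\sqrt{n/\nu}$.

Therefore, for all sufficiently small $s$, every minimizer $X$ satisfies
\[
\frac{\sqrt p\,\|X-M\|_F}{\|sE\|_F+s\eta_0}\ge\frac{r\sqrt{d/\nu}}{96\,d\varepsilon}\ge\frac1{d\varepsilon}=\Lambda .\qquad\qed
\]

\section{Robustness to unknown error}\label{sec:upper}

We now prove Theorem~\ref{thm:upper}. The argument is deterministic and uses only (P1)--(P3) and $\|u_x\|_2^2\le\ell$.

We attach two nonnegative numbers to each vertex: a tangential error $z_x$ and a transversal mass $m_x$. Optimality bounds the masses in terms of the tangential errors (Section~\ref{sec:opt}). The samples give a bound in the opposite direction (Section~\ref{sec:samp}). Combining the two yields a contraction (Section~\ref{sec:contr}).

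\subsection{Consequences of optimality}\label{sec:opt}

Let $X\in\Delta_\eta(\PO M+E)$. In this section, put
\[
H=X-M,\qquad\delta=\|\PO H\|_F\le\|E\|_F+\eta .
\]
The matrix $X$ has minimal nuclear norm among all matrices with the same samples. By convex duality, there is $Y$ supported on $\Omega$ with $\|Y\|\le1$ and $\ip YX=\|X\|_*$. It follows that
\begin{equation}\label{eq:KKT}
YX^\top=(XX^\top)^{1/2},\qquad Y^\top X=(X^\top X)^{1/2}.
\end{equation}

With $P_1=I-UU^\top$ and $P_2=I-VV^\top$, write
\[
H=UKV^\top+A_1V^\top+UA_2^\top+F,
\]
where $K=U^\top HV$, $A_1=P_1HV$, $A_2=P_2H^\top U$ and $F=P_1HP_2$. Let $c_x$ be the row of $A_1$ or $A_2$ indexed by $x$, and set $z_x=\sqrt\ell\,\|c_x\|_2$.

We compress the standard semidefinite representation of the nuclear norm \cite{FHB} to obtain
\[
W=\begin{pmatrix}P_1&0\\0&P_2\end{pmatrix}
\begin{pmatrix}(XX^\top)^{1/2}&X\\X^\top&(X^\top X)^{1/2}\end{pmatrix}
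\begin{pmatrix}P_1&0\\0&P_2\end{pmatrix}\succeq0 .
\]
Its off-diagonal block is $F$. Write $W_{xy}=\ip{w_x}{w_y}$ for suitable vectors $w_x$, and put $m_x=W_{xx}$ and $\tau=\tr W$. Then $F_{xy}^2\le m_xm_y$ and $\|F\|_*\le\tau/2$.

The first estimate follows the argument of \cite{CP}.

\begin{lem}\label{lem:trace}
We have $\tau\le8\sqrt n\,\delta$ and $\sqrt p\,\|H\|_F\le C\sqrt n\,\delta$.
\end{lem}
\begin{proof}
The middle factor of $W$ is positive semidefinite, so
\[
\tr U^\top(XX^\top)^{1/2}U+\tr V^\top(X^\top X)^{1/2}V\ge2\ip{UV^\top}X .
\]
Hence $\tau/2\le\|X\|_*-\|M\|_*-\ip{UV^\top}H$. By minimality, $\|X\|_*\le\|M+\PO H\|_*\le\|M\|_*+\sqrt n\,\delta$. By (P2),
\[
|\ip{UV^\top}H|\le|\ip{Y_0}H|+\tfrac12\|F\|_*\le\sqrt n\,\delta+\tau/4 .
\]
This proves the first claim. The second follows from $\|F\|_F\le\tau/2$ and $\|\cP_TH\|_F\le\sqrt{2/p}\,(\delta+\|F\|_F)$.
\end{proof}

Let $z_{(i)}$ and $m_{(i)}$ denote the nonincreasing rearrangements, and let $S_k$ be a set of $k$ vertices with the largest values of $z$. Define
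\[
m(k)=\sum_{i\le k}m_{(i)},\qquad\sigma_k^2=\ell\|K\|_F^2+\sum_{i>k}z_{(i)}^2 .
\]
In particular, $\sigma_0^2=\ell\|\cP_TH\|_F^2$.

\begin{lem}[Localized optimality]\label{lem:A}
For integers $0\le h\le k\le2n$,
\[
m(k)\le5m(h)+16\sqrt k\,\sigma_h+4\sqrt k\,\delta+4k\ell\tau .
\]
\end{lem}
\begin{proof}
Let $I$ be a set of at most $k$ rows disjoint from $S_h$, and put $m_I=\sum_{x\in I}m_x$. Let $D=P_1H=A_1V^\top+F$. By \eqref{eq:KKT} and $P_1M=0$, the upper left block of $W$ equals $P_1YD^\top$. Hence, for a row $x$,
\begin{equation}\label{eq:diag}
m_x=\sum_yY_{xy}D_{xy}-u_x^\top U^\top YD^\top e_x .
\end{equation}
The last term is at most $\sqrt\ell\,\|D^\top e_x\|_2\le z_x+\sqrt{\ell\tau m_x}$ in absolute value. Its sum over $I$ is therefore at most $\sqrt k\,\sigma_h+\sqrt{k\ell\tau m_I}$.

To bound the first term, we use the following consequence of $\|Y\|\le1$, valid for any vectors $\alpha_x$ and $\alpha'_y$:
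\[
\Big|\sum_{x,y}Y_{xy}\ip{\alpha_x}{\alpha'_y}\Big|\le\Big(\sum_x\|\alpha_x\|_2^2\Big)^{1/2}\Big(\sum_y\|\alpha'_y\|_2^2\Big)^{1/2}.
\]
\begin{itemize}
\item For $y\in S_h$, write $D_{xy}=\ip{w_x}{w_y}+\ip{c_x}{u_y}$. Summed over $x\in I$, these columns contribute at most $\sqrt{m_I\,m(h)}+\sqrt k\,\sigma_h$.
\item For $y\notin S_h$, write $D_{xy}=H_{xy}-\ip{u_x}{Ku_y+c_y}$. The matrix $Y$ is supported on $\Omega$ and its rows have norm at most one. These columns therefore contribute at most $\sqrt k\,\delta+2\sqrt k\,\sigma_h$.
\end{itemize}
Summing \eqref{eq:diag} over $I$, we obtain
\[
m_I\le\sqrt{m_I}\big(\sqrt{m(h)}+\sqrt{k\ell\tau}\big)+\sqrt k\,(\delta+4\sigma_h).
\]
Thus $m_I\le2m(h)+2k\ell\tau+2\sqrt k\,(\delta+4\sigma_h)$. The same bound holds for columns, and $S_h$ itself has mass at most $m(h)$. Adding the three bounds proves the claim.
\end{proof}

\subsection{Consequences of sampling}\label{sec:samp}

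Fix a set of $k$ vertices with the largest masses. Let $\Xi_k$ be the sum of $m_xm_y$ over the edges of $\Omega$ having no endpoint in this set.

\begin{lem}[Localized isometry]\label{lem:B}
For integers $0\le k\le1/(2p)$,
\[
\frac d\nu\,\sigma_{2k}^2\le C\Big[\delta^2+\Xi_k+\big(\sigma_k^2+kz_{(k+1)}^2\big)\log n+p\Big(\sum_{i\le2k}z_{(i)}\Big)^2\Big].
\]
\end{lem}
\begin{proof}
Let $S$ be the union of $S_k$ and the $k$ vertices of largest mass, and put $z_S=\sum_{x\in S}z_x$. Obtain $\tilde A_i$ from $A_i$ by setting the rows in $S$ to zero, and define
\[
\tilde H=UKV^\top+\tilde A_1V^\top+U\tilde A_2^\top\in T .
\]
Since $U^\top A_1=V^\top A_2=0$, we have $\|U^\top\tilde A_1\|_F+\|V^\top\tilde A_2\|_F\le z_S$. Thus $\tilde H$ is within distance $z_S$ of the orthogonal sum
\[
UKV^\top+P_1\tilde A_1V^\top+U\tilde A_2^\top P_2,
\]
whose norm is at least $\sigma_{2k}/\sqrt\ell-z_S$. Using (P1) and $p/\ell=d/\nu$, we get
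\[
\frac d\nu\,\sigma_{2k}^2\le4\|\PO\tilde H\|_F^2+8pz_S^2 .
\]

It remains to bound $\|\PO\tilde H\|_F^2$. On edges avoiding $S$ we have $\tilde H=H-F$, so these contribute at most $2\delta^2+2\Xi_k$. On an edge with $x\in S$,
\[
\tilde H_{xy}^2\le2(UKV^\top)_{xy}^2+2z_y^2\,\mathbf 1_{y\notin S}.
\]
The restriction of $UKV^\top$ to the rows in $S$ belongs to $T$, and so does its restriction to the columns in $S$. By (P1), the first terms sum to at most $Cpk\ell\|K\|_F^2\le C\sigma_k^2$. For the second terms, (P3) and $p|S|\le1$ give
\[
\sum_{y\notin S}e(S,\{y\})\,z_y^2=\int_0^{z_{(k+1)}^2}e\big(S,\{y\notin S:z_y^2>s\}\big)\,\mathrm ds\le C\big(\sigma_k^2+kz_{(k+1)}^2\big)\log n .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}\label{sec:contr}

Lemma~\ref{lem:trace} gives $\Gamma\le C\sqrt n$. By (P2), the matrix $M+UV^\top$ minimizes the nuclear norm given its own samples. Together with (P1), this shows that $\Gamma\ge1/\sqrt2$.

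Now fix $q\in(1,2)$ and put $\beta=1/q-1/2$. The rest of the argument is in the spirit of Marcinkiewicz interpolation. Define
\[
\mathcal Z=\max_{0\le h\le1/p}(h+1)^\beta\sigma_h,\qquad
\mathcal M=\max_{1\le k\le2n}k^{\beta-1/2}m(k),\qquad
\mathcal E=\sqrt d\,p^{-\beta}\delta .
\]
Using $\lceil i/2\rceil z_{(i)}^2\le\sigma_{\lfloor i/2\rfloor}^2$ and $i\,m_{(i)}\le m(i)$, we obtain
\begin{equation}\label{eq:weak}
z_{(i)}\le2\mathcal Z\,i^{-1/q}\quad(i\le1+1/p),\qquad m_{(i)}\le\mathcal M\,i^{-1/q}\quad(i\le2n).
\end{equation}

\emph{Step 1: the masses.} Choose $L>1$, depending only on $q$, with $5L^{\beta-1/2}\le1/2$. For $k\le1/p$, apply Lemma~\ref{lem:A} with $h=\lfloor k/L\rfloor$. By Lemma~\ref{lem:trace} and $\nu\le d$, we have $k^{\beta+1/2}\ell\tau\le8\mathcal E$. Hence
\[
k^{\beta-1/2}m(k)\le\tfrac12\mathcal M+16L^\beta\mathcal Z+C\mathcal E .
\]
For $k>1/p$, the left-hand side is at most $p^{1/2-\beta}\tau\le8\mathcal E$. Therefore
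\begin{equation}\label{eq:M}
\mathcal M\le C_q(\mathcal Z+\mathcal E).
\end{equation}

\emph{Step 2: the edge sum.} Order the vertices by decreasing mass, and let $D_i$ consist of those in positions $2^i,\dots,2^{i+1}-1$. For $i\le j$, property (P3) gives
\[
e(D_i,D_j)\le2p\,2^{i+j}+8\log n\,\min\{2^j,2^id\}.
\]
Only indices with $2^{i+1}>k+1$ contribute to $\Xi_k$. Moreover,
\[
\sum_i2^im_{(2^i)}\le2\tau,\qquad\sum_{j\ge i}\min\{2^j,2^id\}\,2^{-j/q}\le C_q(2^id)^{1-1/q}.
\]
We combine these bounds with \eqref{eq:weak} and sum the resulting geometric series in $i$, whose ratio is $2^{-2\beta}$. This gives
\begin{equation}\label{eq:Xi}
\Xi_k\le Cp\tau^2+C_q\,d^{1-1/q}\log n\;(k+1)^{-2\beta}\mathcal M^2 .
\end{equation}

\emph{Step 3: contraction.} Let $0\le k\le1/(2p)$. By \eqref{eq:weak} and $pk\le1$, the last two terms in Lemma~\ref{lem:B} are at most $C_q\log n\,(k+1)^{-2\beta}\mathcal Z^2$. By Lemma~\ref{lem:trace}, we also have $\delta^2+p\tau^2\le C(k+1)^{-2\beta}\mathcal E^2$. Substituting \eqref{eq:M} and \eqref{eq:Xi} into Lemma~\ref{lem:B} yields
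\[
(k+1)^{2\beta}\sigma_{2k}^2\le C_q\,\frac{\nu\log n}{d^{1/q}}\,(\mathcal Z^2+\mathcal E^2).
\]
For $h\le1/p$, take $k=\lfloor h/2\rfloor$. Then $\sigma_h\le\sigma_{2k}$ and $h+1\le2(k+1)$. So the same bound holds for $\mathcal Z^2$, with the constant doubled.

If $d^{1/q}$ exceeds a sufficiently large multiple of $\nu\log n$, depending only on $q$, we conclude that $\mathcal Z\le\mathcal E$. Finally, since $\sigma_0\le\mathcal Z$,
\[
\sqrt p\,\|H\|_F\le\sqrt{d/\nu}\,\mathcal E+\sqrt p\,\tau/2\le(d\,n^\beta+4\sqrt d)\,\delta\le5\,d\,n^\beta\delta .\qquad\qed
\]

\subsection{Proof of Theorem~\ref{thm:main}}

The assumptions imply $d=n^{o(1)}$, $d\to\infty$, and $r\ge C_0\mu^6$ for large $n$. They also give
\[
t=(1+o(1))\frac{\log n}{\gamma\log r},\qquad\text{and hence}\qquad\Lambda=n^{1/\gamma-1/2+o(1)}.
\]
The lower bound follows from Theorem~\ref{thm:lower} if $\gamma<2$, and from $\Gamma\ge1/\sqrt2$ otherwise.

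For the upper bound, use $\Gamma\le C\sqrt n$ if $\gamma=1$. If $\gamma>1$, every fixed $q\in(1,\min\{\gamma,2\})$ satisfies the hypothesis of Theorem~\ref{thm:upper} for large $n$. Letting $q$ increase to $\min\{\gamma,2\}$ completes the proof.\qed

\section{Examples}

\paragraph{Sign matrices.} Let $r$ be a power of two dividing $n$. Replace each entry of the $r\times r$ Hadamard matrix by a constant block of size $(n/r)\times(n/r)$. The resulting matrix has entries $\pm1$, rank $r$ and condition number one, and it is $1$-flat.

Take $d=C_0r\log^2n$. Theorem~\ref{thm:lower} then also covers polylogarithmic and polynomial ranks. With probability tending to one,
\[
\Gamma\ge n^{\frac12-\frac2{k+2}-o(1)}\quad\text{if }r\asymp(\log n)^k,\ k>2,
\]
and
\[
\Gamma\ge n^{\frac12-5\alpha-o(1)}\quad\text{if }r\asymp n^\alpha,\ 0<\alpha<\tfrac1{10}.
\]
The instability is thus caused neither by poor conditioning nor by coherence.

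\paragraph{Random singular vectors.} Let $U$ and $V$ be independent, uniformly distributed matrices with orthonormal columns, independent of $\Omega$, and let $r\ge C\log n$. Concentration on the sphere shows that, with probability tending to one, all $\|u_x\|_2^2$ lie in $[r/(2n),2r/n]$ and $\|UV^\top\|_\infty\le C\sqrt{r\log n}/n$.

Hence $M$ is $\mu$-flat with $\mu=C\sqrt{\log n}$, and Theorem~\ref{thm:main} describes typical low-rank matrices. For instance, with $r=\lceil e^{\sqrt{\log n}}\rceil$ and $r^{3/2}$ samples per row, the amplification factor is $n^{1/6+o(1)}$.

\section{Conclusions}

We have determined the exponent with which nuclear norm minimization amplifies arbitrary error in matrix completion, for ranks that are superpolylogarithmic and subpolynomial in the dimension. Exact recovery begins at about $r$ samples per row. Robustness without a polynomial loss begins at about $r^2$ samples per row. Between these thresholds, setting $\eta$ equal to the true error level does not change the exponent.

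Several questions remain.
\begin{itemize}
\item Our nonasymptotic bounds differ by powers of $d$ and by a factor $(C\mu\log n)^{O(t)}$. They do not identify the exponent when $r$ is a fixed power of $n$ or of $\log n$.
\item Theorem~\ref{thm:lower} concerns sufficiently small errors, and we have not quantified $s_0$.
\item We have treated the low-rank counterpart of the problem in \cite{BA}. The question raised there about basis pursuit with noisy partial Fourier measurements is not addressed by these results.
\end{itemize}

\appendix
\section{Proof of Lemma~\ref{lem:golf}}\label{app}

We use the matrix Bernstein inequality \cite{T} in the following form. Let $S_\alpha$ be independent centered random matrices with at most $n^2$ rows and columns. Suppose that $\|S_\alpha\|\le R$ and that both $\sum_\alpha\mathbb ES_\alpha S_\alpha^\top$ and $\sum_\alpha\mathbb ES_\alpha^\top S_\alpha$ have norm at most $v$. Then
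\[
\Big\|\sum_\alpha S_\alpha\Big\|\le C\big(\sqrt{v\log n}+R\log n\big)
\]
with probability at least $1-n^{-9}$.

The operator $\cP_L(p^{-1}\cP_{\Omega'}-I)\cP_L$ is such a sum, with $R,v\le\lambda/p$. This proves (i).

Next, let $J=\lceil10\log_2n\rceil$. Realize $\Omega'$ as the union of $J$ independent samples $\Omega_j$ with a common rate $p'\ge p/J$. Put
\[
\mathcal N_j=\cP_{\Omega_j}/p'-I,\qquad Q_0=Q,\qquad Q_j=-\cP_L\mathcal N_jQ_{j-1}.
\]
Given the past, each coordinate of $Q_j$ is a sum of independent centered scalars with $R\le\lambda\|Q_{j-1}\|_\infty/p'$ and $v\le\lambda\|Q_{j-1}\|_\infty^2/p'$. Since $p'\ge C\lambda\log n$, a union bound gives $\|Q_j\|_\infty\le\frac12\|Q_{j-1}\|_\infty$ for all $j$.

The vector $Y'=\sum_{j=1}^J\cP_{\Omega_j}Q_{j-1}/p'$ is supported on $\Omega'$ and satisfies
\[
\cP_LY'=Q-Q_J,\qquad\|Y'\|_\infty\le2\|Q\|_\infty/p',\qquad\|Q_J\|_2\le n^{-9}\|Q\|_\infty .
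\]
By (i), there is $Y''$ supported on $\Omega'$ with $\cP_LY''=Q_J$ and $\|Y''\|_2\le\sqrt{2/p}\,\|Q_J\|_2$. Then $Y=Y'+Y''$ satisfies (ii).

In the setting of (iii), Bernstein's inequality with $R\le\|Q_{j-1}\|_\infty/p'$ and $v\le n\|Q_{j-1}\|_\infty^2/p'$ gives
\[
\|\mathcal N_jQ_{j-1}\|\le C\sqrt{n\log n/p'}\;2^{-j}\|Q\|_\infty .
\]
The projection onto a tangent space at most doubles the operator norm, so $\|Q_j\|\le2\|\mathcal N_jQ_{j-1}\|$. Claim (iii) now follows from the identity
\[
Y'-Q=\sum_{j=1}^J\mathcal N_jQ_{j-1}+\sum_{j=1}^{J-1}Q_j .
\]
The total failure probability is at most $(1+Jn^2+J)\,n^{-9}\le n^{-5}$.\qed

\end{document}
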